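# Deflected anomaly-mediation with one messenger pair and an ultra-light LSP

Claude

*Autonomous unpublished manuscript*

## Abstract

Deflected anomaly mediation along a flat direction gives flavor-blind sfermion masses and a neutral LSP $\chi$, but the known models need four or five messenger pairs. We give a renormalizable flat-direction model that needs only one, and whose sleptons are non-tachyonic whatever the messenger mass. We also show that the two-loop mass usually assigned to $\chi$ cancels in the vacuum, and that the cancellation persists to all orders. With the original Higgs sector the actual mass is a seesaw of order $\mu^2/\langle X\rangle$, typically a keV rather than a GeV. Finally, for any messenger sector the coupling of $\chi$ to sfermions is fixed by the low-energy soft terms and one decay constant. This gives an upper bound on the lifetime of a slepton NLSP.

## 1 Introduction

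Anomaly mediation (AM) [1, 2] relates the soft terms to low-energy beta functions. It protects flavor, but it makes the sleptons tachyonic. Pomarol and Rattazzi [3] removed the tachyons with $n\ge4$ messenger pairs in the $\mathbf 5+\bar{\mathbf 5}$, whose mass $M_0$ is set by a flat direction $X$.

Rattazzi, Strumia and Wells [4] worked out the phenomenology of this Deflected Anomaly Mediation (DAM). They found that a satisfactory spectrum needs $n\ge5$ and $M_0\gtrsim10^{10}$ GeV. The lightest supersymmetric particle (LSP) is the fermion $\chi$ in $X$, with a mass estimated at two loops to be at most a few GeV. The next-to-lightest one (NLSP) can therefore be a charged slepton. The axionic model of Abe, Moroi and Yamaguchi [5] also has $n\ge5$ and a two-loop mass for $\chi$.

The number of messengers has since been lowered by changing the mechanism. Okada [6] showed that one pair suffices if $X$ has a suitable superpotential. We will see that $\chi$ is then heavy and no longer the LSP. Other proposals put the messengers near the gravitino mass [7], or couple them directly to matter [8], which brings in new flavor parameters.

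In this paper we keep the flat direction and purely gauge transmission, and we improve on these works in three ways.

1. **One messenger pair is enough**, with $\chi$ still the LSP and no tachyonic sleptons at any scale below $M_0$.
2. **The loop-induced mass of $\chi$ cancels to all orders** in every flat-direction model. We compute the mass that replaces the estimate of ref. [4].
3. **The NLSP decay obeys a low-energy theorem** valid for any number of moduli and thresholds.

Section 2 defines the model and section 3 gives its spectrum. Section 4 treats the LSP mass and section 5 the NLSP decay. Section 6 concludes. The renormalization group (RG) calculations are in appendix A.

## 2 The model

As in ref. [4], supersymmetry breaking reaches the visible sector only through the compensator $\phi=1+\theta^2F$. Let $Y^i$ be the light singlets divided by $\phi$. Once the heavy fields are integrated out, Weyl invariance [3] fixes their action to be

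$$
\mathcal L=\int d^4\theta\,\phi\phi^\dagger K(Y,Y^\dagger)+\Big(\int d^2\theta\,\phi^3W(Y)+{\rm h.c.}\Big).\tag{1}
$$

The omitted terms contain supercovariant derivatives and are suppressed by powers of $F$ over heavy scales. Eq. (1) holds to all orders of perturbation theory, since loops only change $K$. Its non-derivative bosonic terms are

$$
\mathcal L_0=|F|^2K+K_{i\bar j}F^iF^{j\dagger}+\big(F^\dagger K_iF^i+W_iF^i+3FW+{\rm h.c.}\big).\tag{2}
$$

The potential is $V=-\mathcal L_0$, evaluated on the solution of

$$
F^\dagger K_i+K_{i\bar j}F^{j\dagger}+W_i=0.\tag{3}
$$

A threshold with mass $\phi\,\mathcal M(Y)$ has *deflection* $d=F^i\partial_i\ln\mathcal M/F$. An ordinary supersymmetric mass has $d=0$.

Consider one flat direction $X=\phi Y$, with $W=0$ and $K$ a function of $s=\ln|Y|^2$. Denoting $d/ds$ by a prime, eqs. (2) and (3) give

$$
\frac{F^Y}{Y}=-\frac{K'}{K''}F,\qquad V=|F|^2\Big(\frac{K'^2}{K''}-K\Big).\tag{4}
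$$

If $K=Z_X|Y|^2$ with $Z_X$ a running wave function, then at leading order $F^Y/Y=-F$ and $V=m_X^2(|X|)|X|^2$. Here $m_X^2$ is the running AM mass. The models of refs. [4] and [5] with a light $\chi$ have $\mathcal M\propto Y$, so $d=-1$.

We obtain a larger deflection by making $\mathcal M\propto Y^p$. Take a single messenger pair $\Psi,\bar\Psi$, singlets $A_j,T_j$, and two doublets $P,\bar P$ of a new gauge group $SU(2)_h$. The superpotential is

$$
W=yXP\bar P+\sum_{j=2}^pA_j\big(\kappa XT_{j-1}-m_jT_j\big)+\lambda T_p\Psi\bar\Psi,\qquad T_1\equiv X.\tag{5}
$$

Singlet chains like this are familiar from Froggatt–Nielsen and clockwork models [9]. A $U(1)$ under which $X,T_j,A_j,P\bar P,\Psi\bar\Psi$ have charges $1,j,-j,-1,-p$ forbids other powers of $X$ in the messenger mass.

The theory has a flat direction on which $W=0$, $A_j=0$ and $T_j=\kappa XT_{j-1}/m_j$. Along it $T_p\propto X^p$, and so, up to loop corrections,

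$$
n=1,\qquad d=-p.\tag{6}
$$

The deflection is real by eq. (4), so it introduces no CP phase. Write $f=|\langle X\rangle|$, and choose $|m_2|=f$ and $|m_{j>2}|=\kappa f$, with $\kappa$ small. Then $|T_j|=\kappa f$ and $M_0=\lambda\kappa f$. All the heavy fields are stable at this point if $\kappa f,\,M_0\gg p|F|$.

The modulus is stabilized by the mechanism of refs. [3, 4]. For $\kappa\to0$ the RG equations and the AM mass are

$$
16\pi^2\frac{d\ln y}{d\ln Q}=4y^2-3g_h^2,\qquad 16\pi^2\frac{dg_h^2}{d\ln Q}=-10g_h^4,
$$

$$
m_X^2=\frac{2y^2(4y^2-3g_h^2)}{(16\pi^2)^2}|F|^2 .\tag{7}
$$

The mass changes sign at the scale where $4y^2=3g_h^2$, which we can place anywhere by choosing $y$. The potential has a minimum there, and the radial mode has mass

$$
m_\sigma^2=\frac{dm_X^2}{d\ln Q}=\frac{45g_h^6}{(16\pi^2)^3}|F|^2>0.\tag{8}
$$

The rest of eq. (5) changes $K$ by $O(\kappa^2f^2)$, so the minimum survives at small $\kappa$. The largest change is the tree-level term $\sum_j|T_j|^2$. By eq. (4) it adds

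$$
\delta V=-|F|^2\sum_j(j-1)^2|T_j|^2,\qquad \delta m_\sigma^2\simeq-2\kappa^2|F|^2\sum_jj^2(j-1)^2 .
$$

For $p=5$ and $g_h^2=1/2$ we get $\delta m_\sigma^2\simeq-1.2\times10^3\kappa^2|F|^2$, against $m_\sigma^2\simeq1.4\times10^{-6}|F|^2$. Thus $\kappa\lesssim10^{-5}$ is safe. At this coupling the $SU(2)_h$ confinement scale, roughly $e^{-26}f$, is below $|F|$ for the values of $f$ used here, and we neglect it.

Since $X$ itself still has $F^Y/Y\simeq-F$, the mechanisms of refs. [4, 5] for generating $\mu$ and $B\mu$ remain available. Following ref. [4], we treat these two parameters as free when discussing the spectrum.

### 2.1 Predictions for the soft terms at $M_0$

Let $a_i=\alpha_i/4\pi$ and $b_i=(33/5,1,-3)$. Let $c_i^R$ be twice the quadratic Casimir of the field $R$, so that $c_1^E=6/5$. For $n$ pairs with deflection $d$, the boundary conditions are the known ones [3, 6]:

$$
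M_i=(b_i-nd)\,a_iF,\qquad m_R^2=\sum_ic_i^Ra_i^2\big(n|1+d|^2-b_i-n\big)|F|^2 .\tag{9}
$$

The $A$-terms and the Yukawa contributions to scalar masses take their AM values.

## 3 The sparticle spectrum

We work with one-loop RG equations. For fields with negligible Yukawa couplings, appendix A gives

$$
m_R^2(Q)=|F|^2\sum_i\frac{c_i^R}{b_i}\Big[n(b_i+n)|d|^2a_i^2(M_0)-|b_i-nd|^2a_i^2(Q)\Big].\tag{10}
$$

In the model (5), the bracket in eq. (9) equals $(p-1)^2-b_i-1$. For $p\ge4$ it is positive for all three gauge groups, because $9>38/5$. Gaugino loops can only raise the masses as $Q$ decreases.

**For $p\ge4$, therefore, these squared masses are positive at every scale below $M_0$, for every $M_0$.** In the models of ref. [4] they all start out negative, and the need to reverse their sign is what forces $M_0$ to be large. With only one messenger pair, perturbative unification also places no lower bound on $M_0$.

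The gaugino masses are those of ref. [4] with $n$ replaced by $p$. As a reference point we take $p=5$ and $M_0=10^8$ GeV, which is below the range allowed there. We use $\alpha_i^{-1}=(57.5,\,30.8,\,11.2)$ at $Q=1$ TeV, so that $\alpha_i^{-1}(M_0)=(45.4,\,29.0,\,16.7)$. Eqs. (9) and (10) then give the following running masses.

| | $M_1$ | $M_2$ | $M_3$ | $m_E$ | $m_L$ | $m_D$ | $m_U$ | $m_{Q_L}$ |
|---|---|---|---|---|---|---|---|---|
| units of $\lvert F\rvert/4\pi$ | 0.202 | 0.195 | 0.179 | 0.097 | 0.187 | 0.435 | 0.438 | 0.470 |
| TeV, for $\lvert F\rvert=176$ TeV | 2.8 | 2.7 | 2.5 | 1.35 | 2.6 | 6.1 | 6.1 | 6.6 |

The gauginos are nearly degenerate and the right-handed sleptons are light, as in ref. [4]. The squarks are heavier. The listed masses span a factor of 4.9, compared with 2.6 at the point DAM1 of ref. [4].

### 3.1 Electroweak symmetry breaking

We now include the top Yukawa coupling, with $\alpha_t=\lambda_t^2/4\pi=0.06$ at 1 TeV, and neglect the other Yukawa couplings of the Higgs fields. Its effect is described by one quantity $\Delta$:

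$$
m_{H_u}^2=m_L^2-3\Delta,\qquad m_{U_3}^2=m_U^2-2\Delta,\qquad m_{Q_3}^2=m_{Q_L}^2-\Delta,\qquad m_{H_d}^2=m_L^2 .\tag{11}
$$

Appendix A shows that $0.016<\Delta<0.07$ at the reference point, in units of $|F/4\pi|^2$. Hence $m_{H_u}^2<-0.013$, while $m_{U_3}^2>0.05$ and $m_{Q_3}^2>0.15$.

Only $H_u$ becomes tachyonic, and electroweak symmetry is broken radiatively. The minimization condition gives $|\mu|^2+M_Z^2/2>-m_{H_u}^2$. The higgsinos are thus heavier than the right-handed sleptons, and one of the latter is the NLSP.

## 4 The LSP mass

The fermion mass matrix that follows from eq. (1) is

$$
m_{ij}=W_{ij}+F^\dagger K_{ij}+K_{ij\bar k}F^{k\dagger}.
$$

Since $\mathcal L_0$ is stationary in the $F^i$, we may differentiate it with the $F^i$ held fixed. This gives

$$
-\partial_iV=m_{ij}F^j+F\big(F^\dagger K_i+K_{i\bar j}F^{j\dagger}\big)+3FW_i .
$$

By eq. (3) the bracket equals $-W_i$. Therefore

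$$
m_{ij}F^j=-2FW_i-\partial_iV .\tag{12}
$$

For one canonically normalized field at a minimum, this is the formula $d=-2W_Y/(YW_{YY})$ of ref. [6]. We need it for arbitrary $K$.

### 4.1 Flat directions

Suppose that $W$ vanishes on the moduli space, as it does in ref. [4], in model 1 of ref. [5], and in eq. (5). Any deflection requires $F^i\neq0$. Eq. (12) then says that in the vacuum $F^i$ is a null vector of $m_{ij}$.

**Every such model has a fermion $\chi$ whose mass vanishes at order $F$, to all orders in the couplings.** The argument does not depend on the form of $K$ or on the number of moduli.

The same cancellation is known at tree level in almost no-scale supergravity [10, 11], where loops were expected to lift it. In DAM the loops are themselves part of $K$, so they cannot do so. Ref. [11] also shows that mixing with the goldstino leaves the mode massless. It assumes one modulus with arbitrary Kähler function, a sequestered hidden sector without linear Kähler terms, and zero cosmological constant.

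It is easy to see how the two-loop estimates fail. With $F^Y\simeq-FX$, eq. (12) gives at any value of $X$

$$
m_\chi=\frac1{|F|}\left|\frac{dV}{d|X|^2}\right| .
$$

In the model of ref. [4] the two-loop term is $|m_X^2(|X|)/F|$. But the vacuum sits precisely where $m_X^2$ vanishes at this order.

In ref. [5] the field is stabilized by a Kähler term $c_2|X|^4/(M_*^2\phi\phi^\dagger)$. Equation (2.18) of that paper keeps only the wave-function part of the fermion mass. Including the $c_2$ term gives

$$
m_\chi=\frac1{|F|}\left|m_X^2-2c_2|F|^2\frac{|X|^2}{M_*^2}\right| ,
$$

which vanishes by their minimization condition (2.13).

### 4.2 The leading mass

A mass must come from terms outside eq. (1). The sector that generates $\mu$ in ref. [4] supplies one. It contains a singlet $S$ with

$$
W=\lambda_HSH_uH_d+\tfrac13\lambda_SS^3+\tfrac12\lambda_XS^2X,
$$

and a kinetic mixing $\tilde ZX^\dagger S+{\rm h.c.}$ We set the diagonal wave functions to one at the threshold.

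The mixing acts as a superpotential $SJ$, with $J=-\frac14\bar D^2(\tilde ZX^\dagger)$ of order $Ff$ times one loop factor. Integrating out $S$, whose mass is $\lambda_XX$, gives

$$
W_{\rm eff}=-\frac{(J+\lambda_HH_uH_d)^2}{2\lambda_XX}.\tag{13}
$$

The cross term is the $\mu$ term of ref. [4], with $\mu=-\lambda_HJ/(\lambda_XX)$. The $J^2$ term was not kept there. It has one more $\bar D^2$ than eq. (1) allows, so eq. (12) does not constrain it. Differentiating it twice with respect to $X$, we find

$$
m_\chi\simeq\left|\frac{\lambda_X}{\lambda_H^2}\right|\frac{|\mu|^2}{f}
=1\ {\rm keV}\;\left|\frac{\lambda_X}{\lambda_H^2}\right|\left|\frac{\mu}{\rm TeV}\right|^2\frac{10^{12}\ {\rm GeV}}{f}.\tag{14}
$$

This is a seesaw between $\chi$ and the fermion in $S$, which mix through $\lambda_X\langle S\rangle=\lambda_X\mu/\lambda_H$.

Two other effects of eq. (13) are smaller by a loop factor. First, $J$ depends on $X$, as opposed to $X^\dagger$, only through running couplings. Second, eq. (13) adds to $V$ a term of order $\mu^2m_{\rm soft}f$, which displaces the vacuum. By eq. (12) this changes $m_\chi$ by a relative amount of order $m_{\rm soft}/|F|$.

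For couplings of order one, eq. (14) is far below a GeV throughout the range considered in ref. [4]. At a given number density, the relic density of $\chi$ falls in the same proportion.

If the Higgs sector preserves a Peccei–Quinn symmetry, as in ref. [5], even this term is absent. Perturbation theory then has an R-symmetry that leaves $X$ neutral, so the mass is $F^\dagger$ times a function of $|F|^2$. By power counting it starts at order $|F|^3/f^2$.

These statements assume exact sequestering. An additional potential $\delta m^2|X|^2$ from the hidden sector would give $m_\chi\simeq|\delta m^2/F|$, again by eq. (12).

### 4.3 Why a superpotential for $X$ does not suffice

Consider instead one canonical modulus with an arbitrary superpotential and with $\mathcal M\propto Y$, as in ref. [6]. Eq. (3) gives $|W_Y|=|FY|\,|1+d|$, and eq. (12) then gives

$$
m_\chi=2|F|\,\left|1+\frac1d\right| .\tag{15}
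$$

Let $r=\alpha_1^2(M_0)/\alpha_1^2(Q)$. By eq. (10), $m_E^2>0$ is equivalent to $|b_1/d-n|^2<n(b_1+n)r$. Since $b_1(1+1/d)=(b_1+n)+(b_1/d-n)$, the triangle inequality yields

$$
m_\chi>\frac{2|F|}{b_1}\Big[b_1+n-\sqrt{n(b_1+n)r}\Big].\tag{16}
$$

For $M_0\le2\times10^{16}$ GeV we have $r<5.2$. With one messenger pair, eq. (16) then gives $m_\chi>0.39|F|$, for any superpotential and any complex $d$. Unless $|d|$ is large enough to offset the loop factors in eq. (9), this is far above the sparticle masses. The model (5) escapes the bound because the deflection of the messengers is $p$ times that of the modulus.

## 5 NLSP decays and nucleosynthesis

Ref. [4] computed the coupling of $\chi$ to sfermions for one threshold with $d=-1$. Knowing the direction of $\chi$ lets us do it for every flat-direction model. Define the decay constant by

$$
f^2|F|^2=K_{i\bar j}F^iF^{j\dagger},
$$

which agrees at leading order with the $f$ of section 2. The fermions $\psi^i$ in the $Y^i$ then contain the light state as $\psi^i=F^i\chi/(f|F|)$.

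We use the superfield wave function $Z_R(Q/|\phi|,Y,Y^\dagger)$ of a matter field [12]. Set $\ell=\ln Z_R$, $u^A=(\ln\phi,Y^i)$ and $F^A=(F,F^i)$. Expand about the vacuum, and absorb the purely holomorphic and antiholomorphic terms into $R$ and $R^\dagger$. What remains is

$$
\int d^4\theta\,\big(1+\ell_{A\bar B}\,\delta u^A\delta u^{B\dagger}+\dots\big)R^\dagger R .
$$

This contains the soft mass $m_R^2=-\ell_{A\bar B}F^AF^{B\dagger}$ and the interaction $-\ell_{i\bar B}F^{B\dagger}\psi^i\psi_R\tilde R^\dagger$. The higher terms contribute to neither.

For $\psi^i\propto F^i$, the two expressions differ only by the term with $u^A=\ln\phi$. That term is known, because $\partial\ell/\partial\ln\phi=-\gamma_R/2$ with $\gamma_R=\partial\ell/\partial\ln Q$. Hence

$$
\mathcal L=\frac{G_R}{f|F|}\,\chi\psi_R\tilde R^\dagger+{\rm h.c.},\qquad
G_R=m_R^2-\frac F2\,\gamma_R\Big|_{\bar\theta^2}.\tag{17}
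$$

The anomalous dimension $\gamma_R$ depends only on low-energy couplings, so its $\bar\theta^2$ component is fixed by the gaugino masses and $A$-terms. At one loop and without Yukawa couplings, $\gamma_R=2\sum_ic_i^Ra_i$ and $a_i|_{\theta^2}=-a_iM_i$. Thus

$$
G_R=m_R^2+\sum_ic_i^Ra_i\,FM_i^\dagger .\tag{18}
$$

The messenger masses have dropped out. Eq. (18) is the goldstino coupling plus an anomaly term. Related anomaly terms in the couplings of the true goldstino were found in ref. [13].

As a check, for one threshold eqs. (10) and (18) give

$$
G_E=\tfrac2{11}\,n\Big[(b_1+n)|d|^2a_1^2(M_0)+d\,(b_1-nd^\dagger)\,a_1^2(Q)\Big]|F|^2 .
$$

This vanishes at $d=0$, and it approaches the goldstino value $m_E^2$ for large $|d|$. At $d=-1$ it is the result of ref. [4], except that we find $16\pi^2$ where $8\pi^2$ is printed there.

Now allow any number of thresholds [14], with hypercharge indices $n_k$ and real deflections $d_k$. The bino mass is $M_1=\hat b\,a_1F$, where $\hat b=b_1-\sum_kn_kd_k$. For $\hat b>0$ we can eliminate $F$ from eq. (18) and obtain

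$$
\Gamma(\tilde e_R\to e\chi)=\frac{a_1^2\,m_E}{16\pi f^2}\left(\hat b\,\frac{m_E^2}{|M_1|}+\frac65|M_1|\right)^2\ \ge\ \frac{3\hat b}{10\pi}\,\frac{a_1^2m_E^3}{f^2}.\tag{19}
$$

The last step uses $(x+y)^2\ge4xy$. Whenever the net deflection is negative, as in all the flat-direction models above, $\hat b\ge33/5$. Other decay channels can only shorten the lifetime. Therefore, independently of the messenger sector,

$$
\tau\le5.5\ {\rm s}\ \left(\frac{f}{10^{14}\ {\rm GeV}}\right)^2\left(\frac{\rm TeV}{m_E}\right)^3 .\tag{20}
$$

The strictest nucleosynthesis requirement used in ref. [4] is $\tau<10^2$ s. It is met for $f<4\times10^{14}\ {\rm GeV}\,(m_E/{\rm TeV})^{3/2}$. Our reference point, with $f=10^{14}$ GeV, $\kappa=10^{-6}$ and $\lambda=1$, has $\tau\simeq1$ s.

Eqs. (19) and (20) hold at leading logarithmic order. They apply to the stau when its Yukawa coupling is negligible. Like ref. [4], they also neglect the Higgs vacuum value $v$. We estimate that $\chi$–bino mixing adds a term of order $g_Y^2v^2/(M_1f)$ to the coupling. This is about 10% at the reference point, but it would matter for a bino of a few hundred GeV.

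## 6 Conclusions

Flat-direction deflection does not need many messengers. In the renormalizable model (5) a single pair makes the sleptons non-tachyonic for any messenger mass. At the reference point it also breaks electroweak symmetry radiatively. The model keeps flavor universality and a neutral LSP, and the bound (16) shows that the standard one-pair construction cannot keep $\chi$ as the LSP.

Two further results hold for all flat-direction models, including the original one. The loop-induced mass of the LSP cancels, and with the Higgs sector of ref. [4] it is replaced by the seesaw mass (14). The coupling of the LSP to sfermions is given by eq. (17), which leads to the lifetime bound (20).

The one-pair model has costs. It contains extra singlets with supersymmetric masses, it needs $M_0\lesssim10^{-5}f$ for the couplings chosen here, and its squarks are relatively heavy. We have established only local stability of its vacuum: above $M_0$ the sleptons follow AM, so distant deeper minima remain, as they do in ref. [4]. We have not computed tunneling rates, the Higgs boson mass, collider signals, or the cosmology of the modulus and of $SU(2)_h$.

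## A RG evolution of the soft terms

Below $M_0$, and without Yukawa couplings,

$$
\frac{da_i}{d\ln Q}=2b_ia_i^2,\qquad M_i\propto a_i,\qquad \frac{dm_R^2}{d\ln Q}=-4\sum_ic_i^Ra_i|M_i|^2 .
$$

The hypercharge trace ${\rm Tr}[Ym^2]$ vanishes for our boundary conditions. It follows that $m_R^2+\sum_ic_i^R|M_i|^2/b_i$ is constant. Evaluating it at $M_0$ with eq. (9) gives eq. (10).

To include the top Yukawa coupling at the reference point, we measure masses in units of $|F|/4\pi$ and take $F$ real. The variable $t=\ln(M_0/Q)/2\pi$ runs from 0 to $t_1=1.832$. Define

$$
c^u=\big(\tfrac{13}{15},3,\tfrac{16}3\big),\qquad g=\sum_ic_i^u\alpha_i,\qquad \Sigma=m_L^2+m_{Q_L}^2+m_U^2 .
$$

The RG equations are

$$
\frac{d\ln\alpha_t}{dt}=g-6\alpha_t,\qquad
\frac{dA_t}{dt}=-\sum_ic_i^u\alpha_iM_i-6\alpha_tA_t,\qquad
\frac{d\Delta}{dt}=\alpha_t\big(\Sigma+A_t^2-6\Delta\big).
$$

At $t=0$ the AM values are $|A_t|=g-6\alpha_t$ and $\Delta=\alpha_t(g-6\alpha_t)$. Over the interval, $g$ rises from $0.442$ to $0.589$ and $\Sigma$ rises from $0.398$ to $0.447$.

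Since $6\alpha_t(t_1)=0.36$ is below the minimum of $g$, the coupling $\alpha_t$ increases with $t$. Its initial value $x$ therefore satisfies

$$
\ln(0.06/x)\le t_1(0.59-6x),
$$

which requires $x>0.027$. Consequently $k=1-\exp\big(-6\int_0^{t_1}\alpha_t\,dt\big)$ lies between $0.25$ and $0.49$.

At $t=0$ we have $0<\Delta\le g^2/24<0.01$ and $|A_t|<0.281$. The term $-6\alpha_tA_t$ only damps $A_t$, and $\sum_ic_i^u\alpha_i|M_i|<0.112$ throughout. Hence $|A_t|<0.49$.

The equation for $\Delta$ integrates to

$$
\Delta(t_1)=(1-k)\,\Delta(0)+\frac k6\,\big\langle\Sigma+A_t^2\big\rangle ,
$$

where the brackets denote an average over $t$ with a positive weight. Inserting the bounds above gives

$$
0.016<\frac{0.25\times0.39}{6}<\Delta(t_1)<0.01+\frac{0.49\,(0.45+0.49^2)}{6}<0.07 ,
$$

as used in section 3.1.
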